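\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Regularity at critical points by a mean value formula]
{A mean value proof of refined regularity at critical points for linear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B45, 35B65, 35J15}

\begin{abstract}
Choi, Dong, and Kim proved that, for a linear elliptic equation in divergence form whose principal coefficients have Dini mean oscillation, the gradient of a solution is differentiable wherever it vanishes. They proved the same for the Hessian in the non-divergence case. We give one short, self-contained proof of both theorems, including the lower-order terms and the quantitative estimates. It rests on a mean value formula and needs no weak type estimate, auxiliary boundary value problem, or excess decay iteration.
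\end{abstract}

\maketitle

\section{Introduction and main results}
Let $\Omega$ be a domain in $\bR^d$, $d\ge 2$. We study the operators
\[
Lu=\dv(\mathbf A Du)+\vec b\cdot Du+cu,\qquad
\mathrm Lu=\tr(\mathbf A D^2u)+\vec b\cdot Du+cu,
\]
where the measurable matrix $\mathbf A=(a^{ij})$ satisfies, for some $\lambda,\Lambda>0$,
\begin{equation}\label{ell}
\mathbf A(x)\xi\cdot\xi\ge\lambda\abs{\xi}^2,\qquad \abs{\mathbf A(x)\xi}\le\Lambda\abs{\xi}\qquad (x\in\Omega,\ \xi\in\bR^d).
\end{equation}
Repeated indices are summed, and $(g)_E$ is the average of $g$ over $E$.

We measure the oscillation and the size of a function $g$ at scale $t$ by
\[
\omega_g(t):=\sup_{x\in\Omega}\fint_{\Omega\cap B_t(x)}\abs{g-(g)_{\Omega\cap B_t(x)}},\qquad
\mu_g(t):=t^{1-d}\sup_{x\in\Omega}\int_{\Omega\cap B_t(x)}\abs{g}.
\]
A \emph{Dini function} is a measurable $\omega\ge0$ with $\int_0^1\omega(t)\,dt/t<\infty$. If $\omega_g$ is one, then $g$ has \emph{Dini mean oscillation}, written $g\in\mathrm{DMO}$. By H\"older's inequality, $\mu_g(t)\lesssim t^{1-d/p}\norm{g}_{L^p(\Omega)}$. Hence $\mu_g$ is a Dini function if $g\in L^p(\Omega)$ with $d<p\le\infty$.

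For $\mathbf A\in\mathrm{DMO}$, the $C^1$ theory of $L$ and the $C^2$ theory of $\mathrm L$ are due to Dong and Kim \cite{DK17} and to Dong, Escauriaza, and Kim \cite{DEK18}. More is true at special points. Teixeira \cite{T14} obtained almost quadratic growth at critical points. For H\"older coefficients, Han \cite{Han00} and Lian \cite{Lian24} showed that a solution gains derivatives where it vanishes to higher order. In the DMO setting, Choi, Dong, Kim, and Kim \cite{CDKK24} proved that solutions of double divergence form equations are differentiable at their zeros. Choi, Dong, and Kim \cite{CDK25} then proved the two theorems below.

The proof in \cite{CDK25}, the only earlier one we know, solves a Dirichlet problem on each ball and controls it by a weak type-$(1,1)$ estimate. It then iterates an $L^{1/2}$ excess, and returns to $L^\infty$ by a second iteration modeled on \cite{DK17}. This is done separately for $L$ and $\mathrm L$.

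We instead write $v=Du$, or $v=D^2u$, as a mollification of itself plus an integral over scales. The covariance of the mollifier at scale $t$ is proportional to $\int_0^t2\tau\bar{\mathbf A}(\tau)\,d\tau$, where $\bar{\mathbf A}(\tau)$ is an average of $\mathbf A$ over a ball of radius $\tau$. With this choice the integrand is exactly the frozen operator tested against a smooth function, so the $L^1$ oscillation of $\mathbf A$ bounds it directly. Taylor's formula and two absorptions finish the proof. No result from elliptic regularity theory is used.

Several ingredients are borrowed. Freezing $\mathbf A$ at its averages and measuring the error in $L^1$ comes from \cite{DK17}. Bounding $\sup_s s^{-1}\norm{v}_{L^\infty(B_s)}$ by absorption comes from \cite{CDKK24,CDK25}. Mollification was used for Schauder estimates by Trudinger \cite{Tr86}, and splitting the scales at $\abs{x-x^o}$ is classical; see Wang \cite{W06}. Our kernel is a compactly supported analogue of the Gaussian fundamental solution of $\partial_t-a^{ij}(t)D_{ij}$. Dong, Kim, and Lee \cite{DKL26} have recently given direct proofs of Harnack inequalities for double divergence form equations with DMO coefficients. We have not compared their method with ours, and we claim no priority for the averaging device itself.

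\smallskip
To state the results, fix $r\in(0,\frac12]$ and associate with a Dini function $\omega$ the function
\begin{equation}\label{rho}
\varrho[\omega](s):=\int_0^r\min\Bigl\{1,\frac st\Bigr\}\frac{\omega(t)}{t}\,dt,\qquad 0<s\le r.
\end{equation}
It is nondecreasing, and it tends to $0$ as $s\to0$ by dominated convergence. Moreover, $\varrho[\omega](r)=\int_0^r\omega(t)\,dt/t$. If $\omega(t)\le Kt^\alpha$ with $0<\alpha<1$, then $\varrho[\omega](s)\le Ks^\alpha/(\alpha(1-\alpha))$.

\begin{theorem}\label{thm1}
Assume \eqref{ell} and $\mathbf A,c,f\in\mathrm{DMO}$. Assume also that
\[
\omega_{\rm coef}:=\omega_{\mathbf A}+\mu_{\vec b}+\mu_c
\]
is a Dini function, as it is when $\vec b\in L^p(\Omega)$ for some $p>d$ and $c$ is bounded. There are constants $C=C(d,\lambda,\Lambda)$ and $r_0=r_0(d,\lambda,\Lambda,\omega_{\rm coef})\in(0,\frac12]$ with the following property.

Let $u\in C^1_{\rm loc}(\Omega)$ be a weak solution of $Lu=f$ in $\Omega$, and let $Du(x^o)=0$ at a point $x^o\in\Omega$. Put $r:=\min\{r_0,\frac12\dist(x^o,\partial\Omega)\}$ and
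\begin{gather*}
\varrho_{\rm coef}(s):=\frac sr+\varrho[\omega_{\rm coef}](s),\qquad
\varrho_{\rm lot}:=\abs{u(x^o)}\,\varrho[\omega_c],\qquad
\varrho_f:=\varrho[\omega_f],\\
H:=\frac1r\fint_{B_{2r}(x^o)}\abs{Du}+\varrho_{\rm lot}(r)+\varrho_f(r).
\end{gather*}
Then $Du$ is differentiable at $x^o$, $\abs{D^2u(x^o)}\le CH$, and for $0<s=\abs{x-x^o}<r$,
\[
\frac{\abs{Du(x)-D^2u(x^o)(x-x^o)}}{\abs{x-x^o}}\le C\bigl\{\varrho_{\rm coef}(s)H+\varrho_{\rm lot}(s)+\varrho_f(s)\bigr\}.
\]
\end{theorem}

This is \cite[Theorem 1.1]{CDK25} with explicit moduli. We add three comments on the comparison.
\begin{itemize}
\item If $\mathbf A,c,f\in C^\alpha$ and $\vec b\in L^p$ with $p\ge d/(1-\alpha)$, all three moduli are $O(s^\alpha)$. Also, $\varrho_{\rm lot}$ vanishes for constant $c$, and $\varrho_f$ vanishes for constant $f$.
\item The moduli in \cite{CDK25} involve a parameter $\beta<1$, and \eqref{rho} corresponds to the endpoint $\beta=1$. The term $s/r$ replaces the term $(s/r_0)^\beta$ obtained there under the normalization $r=r_0$. Harmonic cubic polynomials show that it is needed.
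\item The function $\omega_{\rm coef}$ is the one used in \cite{CDK25}, where its Dini property, and hence a size condition on $c$, is taken for granted. For $c\in\mathrm{DMO}$ this condition holds automatically on compact subsets, but uniform constants require it globally. Indeed, let $u=u(x_1)$ solve $\Delta u+x_1u=0$, and let $u(x^o)=1$ at a critical point with $x_1^o=N$ large. Then $\abs{D^2u(x^o)}=N$, while $\abs u\lesssim1$ and $\abs{Du}\lesssim\sqrt N$ in $B_1(x^o)$.
\end{itemize}

In the next theorem, $\langle D^3u(x^o),\xi\rangle$ is the matrix with entries $D_{ijk}u(x^o)\xi^k$.

\begin{theorem}\label{thm2}
Let $\mathbf A$ be symmetric and satisfy \eqref{ell}. Let $\vec b,c,f\in W^{1,1}_{\rm loc}(\Omega)$ and $\mathbf A,D\vec b,Dc,Df\in\mathrm{DMO}$. Assume that
\[
\omega_{\rm coef}:=\omega_{\mathbf A}+\mu_{\vec b}+\mu_{D\vec b}+\mu_c+\mu_{Dc}
\]
is a Dini function, as it is when $\vec b,D\vec b,c,Dc$ are bounded. There are constants $C=C(d,\lambda,\Lambda)$ and $r_0=r_0(d,\lambda,\Lambda,\omega_{\rm coef})\in(0,\frac12]$ with the following property.

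Let $u\in C^2_{\rm loc}(\Omega)$ solve $\mathrm Lu=f$ in $\Omega$, and let $D^2u(x^o)=0$ at a point $x^o\in\Omega$. Define $r$ and $\varrho_{\rm coef}$ by the formulas in Theorem \ref{thm1}, and put
\begin{gather*}
\omega_{\rm lot}:=\abs{u(x^o)}\,\omega_{Dc}+\abs{Du(x^o)}\,(\omega_{D\vec b}+\omega_{Dc}+\mu_{Dc}),\\
\varrho_{\rm lot}:=\varrho[\omega_{\rm lot}],\qquad \varrho_{Df}:=\varrho[\omega_{Df}],\qquad
H:=\frac1r\fint_{B_{2r}(x^o)}\abs{D^2u}+\varrho_{\rm lot}(r)+\varrho_{Df}(r).
\end{gather*}
Then $D^2u$ is differentiable at $x^o$, $\abs{D^3u(x^o)}\le CH$, and for $0<s=\abs{x-x^o}<r$,
\[
\frac{\abs{D^2u(x)-\langle D^3u(x^o),x-x^o\rangle}}{\abs{x-x^o}}\le C\bigl\{\varrho_{\rm coef}(s)H+\varrho_{\rm lot}(s)+\varrho_{Df}(s)\bigr\}.
\]
\end{theorem}

This is the second main theorem of \cite{CDK25}, again with the same $\omega_{\rm coef}$. The moduli are $O(s^\alpha)$ when $\mathbf A\in C^\alpha$ and $\vec b,c,f\in C^{1,\alpha}$. Furthermore, $\varrho_{\rm lot}$ vanishes when $D\vec b$ and $c$ are constant, and $\varrho_{Df}$ vanishes when $Df$ is constant.

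\smallskip
Section \ref{sec2} treats the equation $\dv(\mathbf ADu)=0$ and contains the whole argument, which uses the equation through a single inequality. Sections \ref{sec3} and \ref{sec4} verify that inequality for $Lu=f$ and $\mathrm Lu=f$, respectively.

\section{Proof of Theorem \ref{thm1}: Simple case}\label{sec2}
From now on $x^o=0$ and $B_s=B_s(0)$, so that $B_{2r}\subset\Omega$. The letter $C$ denotes constants depending only on $d$, $\lambda$, and $\Lambda$. For a ball $B\subset\Omega$, let $\bar{\mathbf A}_B$ be the symmetric part of $(\mathbf A)_B$. By \eqref{ell}, $\lambda\mathbf I\le\bar{\mathbf A}_B\le\Lambda\mathbf I$.

Let $u\in C^1_{\rm loc}(\Omega)$ and $\zeta\in C_c^\infty(B)$. Two integrations by parts give $\int D_lu\,D_{ij}\zeta=\int D_ju\,D_{il}\zeta$. Therefore
\begin{equation}\label{freeze}
\int_B D_lu\,\tr(\bar{\mathbf A}_BD^2\zeta)
=\int_B\bigl((a^{ij})_B-a^{ij}\bigr)D_ju\,D_{il}\zeta+\int_B\mathbf ADu\cdot D(D_l\zeta).
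\end{equation}
If $\dv(\mathbf ADu)=0$, the last integral vanishes. Then $v=Du$ satisfies hypothesis \eqref{key} below with $\omega=C\omega_{\mathbf A}$ and $\sigma=0$. The function $\sigma$ is included for use in Sections \ref{sec3} and \ref{sec4}.

\begin{proposition}\label{prop}
Let $v$ be a continuous vector-valued function on $B_{2r}$ with $v(0)=0$, and set $m(s):=\sup_{B_s}\abs v$. Let $\omega$ and $\sigma$ be Dini functions such that
\begin{equation}\label{key}
\Abs{\fint_Bv\,\tr(\bar{\mathbf A}_BD^2\zeta)}\le\bigl\{\omega(t)m(s)+t\sigma(t)\bigr\}\norm{D^2\zeta}_{L^\infty}
\end{equation}
whenever $s<2r$, $B\subset B_s$ is a ball of radius $t$, and $\zeta\in C_c^\infty(B)$. Put
\[
H:=\frac1r\fint_{B_{2r}}\abs v+\varrho[\sigma](r).
\]
There is $\varepsilon=\varepsilon(d,\lambda,\Lambda)>0$ such that, if $\int_0^r\omega(t)\,dt/t\le\varepsilon$, then $v$ is differentiable at $0$, $\abs{Dv(0)}\le CH$, and for $0<s=\abs x<r$,
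\begin{equation}\label{concl}
\frac{\abs{v(x)-Dv(0)x}}{\abs x}\le C\Bigl\{\frac sr+\varrho[\omega](s)\Bigr\}H+C\varrho[\sigma](s).
\end{equation}
\end{proposition}

The rest of this section proves the proposition. We may assume $H<\infty$. Otherwise the estimates are empty, and differentiability follows by replacing $r$ with $r/2$.

\subsection*{A mean value formula}
Fix a nonnegative $\eta\in C^\infty(\bR)$ that vanishes on $[1/(16\Lambda),\infty)$ and satisfies $\int_{\bR^d}\eta(\abs z^2)\,dz=1$. Let $\theta(\tau):=\frac14\int_\tau^\infty\eta$. For a positive definite symmetric matrix $Q$ and $z\in\bR^d$, define
\[
\Phi(Q,z):=\frac{\eta(Q^{-1}z\cdot z)}{\sqrt{\det Q}},\qquad
\Psi(Q,z):=\frac{\theta(Q^{-1}z\cdot z)}{\sqrt{\det Q}}.
\]
Then $\int\Phi(Q,z)\,dz=1$ and $D_z\Psi=-\frac12\Phi\,Q^{-1}z$. Along any differentiable path $Q=Q(t)$, with $\dot Q=dQ/dt$, we have
\begin{equation}\label{heat}
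\frac{d}{dt}\Phi(Q,z)=\tr\bigl(\dot Q\,D_z^2\Psi(Q,z)\bigr).
\end{equation}
Indeed, direct differentiation shows that both sides equal
\[
-\frac12\tr(\dot QQ^{-1})\,\Phi(Q,z)-\frac{\eta'(Q^{-1}z\cdot z)}{\sqrt{\det Q}}\,\dot QQ^{-1}z\cdot Q^{-1}z.
\]

Let $\cQ_t$ be the convex set of symmetric matrices $Q$ with $\lambda t^2\mathbf I\le Q\le\Lambda t^2\mathbf I$. For $Q\in\cQ_t$, both kernels and all their derivatives vanish when $\abs z>t/4$. The kernels are smooth and are multiplied by $t^{-d}$ under $(Q,z)\mapsto(t^2Q,tz)$. Since $\cQ_1$ is compact, it follows that
\begin{equation}\label{kernel}
\abs{D_Q^iD_z^j\Phi}+\abs{D_Q^iD_z^j\Psi}\le Ct^{-d-2i-j}\qquad(Q\in\cQ_t,\ i+j\le4).
\end{equation}

Suppose that $B$ is a ball of radius $t$, that $B_{t/2}(x)\subset B\subset B_s$ with $s<2r$, and that $Q\in\cQ_t$. We set
\begin{align*}
U(Q,x)&:=\int\Phi(Q,x-y)\,v(y)\,dy,\\
W_B(Q,x)&:=2t\int\tr\bigl(\bar{\mathbf A}_BD_z^2\Psi(Q,x-y)\bigr)\,v(y)\,dy.
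\end{align*}
For $i+j\le2$, these functions satisfy
\begin{align}
\abs{D_Q^iD_x^jU(Q,x)}&\le Ct^{-d-2i-j}\,r^{d+1}H,\label{U}\\
\abs{D_Q^iD_x^jW_B(Q,x)}&\le Ct^{-1-2i-j}\bigl\{\omega(t)m(s)+t\sigma(t)\bigr\}.\label{W}
\end{align}
The first bound follows from \eqref{kernel} and $\int_{B_{2r}}\abs v\le Cr^{d+1}H$. For the second, apply \eqref{key} to each component of $\zeta(y)=D_Q^iD_z^j\Psi(Q,x-y)$, which lies in $C_c^\infty(B)$, and use \eqref{kernel}.

\begin{lemma}\label{lem-mv}
For $0<t\le R$, let $B(t)$ be a ball of radius $t$ with $B_{t/2}(x)\subset B(t)\subset B_s$, where $s<2r$. Assume that its center is piecewise constant in $t$. Then
\[
Q(t):=\int_0^t2\tau\,\bar{\mathbf A}_{B(\tau)}\,d\tau
\]
belongs to $\cQ_t$, and
\begin{equation}\label{mv}
v(x)=U(Q(R),x)-\int_0^RW_{B(t)}(Q(t),x)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The inclusion $Q(t)\in\cQ_t$ follows from $\lambda\mathbf I\le\bar{\mathbf A}_{B(\tau)}\le\Lambda\mathbf I$. The function $t\mapsto U(Q(t),x)$ is continuous and piecewise $C^1$ on $(0,R]$. By \eqref{heat}, its derivative is $W_{B(t)}(Q(t),x)$, which is integrable by \eqref{W}. As $t\to0$, the function tends to $v(x)$, because $v$ is continuous and $\Phi(Q(t),\cdot)$ is a probability density supported in $\overline B_{t/4}$.
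\end{proof}

\subsection*{Bound for $v$}
We first show that
\begin{equation}\label{sup}
m(r)\le CrH.
\end{equation}
The number $N:=\sup_{0<s<3r/2}(\frac32r-s)^dm(s)$ is finite by continuity. Given $s<\frac32r$ and $x\in B_s$, apply \eqref{mv} with $R=\frac12(\frac32r-s)$ and $B(t)=B_t(x)$. These balls lie in $B_{s+R}$, and $m(s+R)\le R^{-d}N$. Hence \eqref{U} and \eqref{W} give
\[
\abs{v(x)}\le CR^{-d}r^{d+1}H+C\varepsilon R^{-d}N+C\int_0^R\sigma(t)\,dt.
\]
The last integral is at most $r\varrho[\sigma](r)\le rH$. Multiplying by $(2R)^d$ and taking the supremum over $x$ and $s$, we get $N\le Cr^{d+1}H+C\varepsilon N$. For small $\varepsilon$ this gives $N\le Cr^{d+1}H$, and \eqref{sup} follows.

\subsection*{Linear approximation on $B_s$}
For $0<s\le r$, define the finite, nonincreasing function
\[
M(s):=\sup_{s\le t\le r}\frac{m(t)}t.
\]
Let $0<s\le r/3$ and $\abs x\le s$. We apply Lemma \ref{lem-mv} with $R=r$ and
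\[
B(t)=\begin{cases}B_t(x),&0<t<2s,\\ B_t,&2s\le t\le r,\end{cases}
\]
and denote the resulting path of matrices by $Q_x(t)$. The path $Q_0(t)$ does not depend on $s$. The balls for $x$ and for $0$ coincide when $t\ge2s$, so
\begin{equation}\label{Qdiff}
\abs{Q_x(t)-Q_0(t)}\le Cs^2\qquad(0<t\le r).
\end{equation}
Our approximate derivative is
\begin{equation}\label{S}
\mathbf S_s:=D_xU(Q_0(r),0)-\int_{2s}^rD_xW_{B_t}(Q_0(t),0)\,dt.
\end{equation}
By \eqref{U} and \eqref{W},
\begin{equation}\label{DW}
\abs{D_xU(Q_0(r),0)}\le CH,\qquad
\abs{D_xW_{B_t}(Q_0(t),0)}\le C\,\frac{M(t)\omega(t)+\sigma(t)}t.
\end{equation}
In particular, $\abs{\mathbf S_s}\le CH+C\varepsilon M(s)$.

\begin{lemma}\label{lem-lin}
For $0<s\le r/3$ and $\abs x\le s$, we have
\begin{equation}\label{lin}
\frac{\abs{v(x)-\mathbf S_sx}}s\le C\Bigl\{\frac srH+M(s)\varrho[\omega](s)+\varrho[\sigma](s)\Bigr\}.
\end{equation}
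\end{lemma}

\begin{proof}
Since $v(0)=0$, we obtain $v(x)-\mathbf S_sx$ by subtracting from \eqref{mv} at $x$ both \eqref{mv} at $0$ and $\mathbf S_sx$. We estimate the result scale by scale.

For $t<2s$, the balls $B_t(x)$ and $B_t$ lie in $B_{3s}$, and $m(3s)\le3sM(s)$. By \eqref{W}, each of the two integrands is bounded by
\[
Cs\,\frac{M(s)\omega(t)+\sigma(t)}t.
\]

For $2s\le t\le r$, the integrand is, up to sign,
\[
F(Q_x(t),x)-F(Q_0(t),0)-D_xF(Q_0(t),0)x,\qquad F=W_{B_t}.
\]
Use the mean value theorem in $Q$ together with \eqref{Qdiff}, and Taylor's formula in $x$. They bound this expression by $Cs^2\sup(\abs{D_QF}+\abs{D_x^2F})$, where the supremum is over the convex set $\cQ_t\times\overline B_s$. Estimate \eqref{W} applies on this set because $s\le t/2$. As $m(t)\le tM(s)$, it gives the bound
\[
Cs\cdot\frac st\cdot\frac{M(s)\omega(t)+\sigma(t)}t.
\]

The remaining term is the same expression with $F=U$ and $t=r$. By \eqref{U}, it is at most $Cs^2H/r$. Finally, $1\le2\min\{1,s/t\}$ for $t<2s$, so integrating in $t$ and recalling \eqref{rho} yields \eqref{lin}.
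\end{proof}

\subsection*{Convergence of $\mathbf S_s$}
Lemma \ref{lem-lin} and the bound for $\abs{\mathbf S_s}$ show that
\[
\frac{m(s)}s\le CH+C\varepsilon M(s)
\]
for $0<s\le r/3$. By \eqref{sup}, this also holds for $r/3\le s\le r$. Taking the supremum over $s\in[\delta,r]$, we find $M(\delta)\le CH+C\varepsilon M(\delta)$. We now fix $\varepsilon$ small enough for this absorption and for the one in the proof of \eqref{sup}. Then
\begin{equation}\label{M}
M(\delta)\le CH\qquad\text{for all }\delta\in(0,r].
\end{equation}
By \eqref{DW} and \eqref{M}, the integral in \eqref{S} converges absolutely as $s\to0$. Thus $\mathbf S:=\lim_{s\to0}\mathbf S_s$ exists, $\abs{\mathbf S}\le CH$, and
\begin{equation}\label{tail}
\abs{\mathbf S-\mathbf S_s}\le C\int_0^{2s}\frac{H\omega(t)+\sigma(t)}t\,dt\le CH\varrho[\omega](s)+C\varrho[\sigma](s).
\end{equation}

\subsection*{Conclusion}
For $0<\abs x\le r/3$, take $s=\abs x$ in \eqref{lin} and use \eqref{M} and \eqref{tail}. This gives \eqref{concl} with $\mathbf S$ in place of $Dv(0)$. Its right-hand side tends to $0$ with $s$, so $v$ is differentiable at $0$ and $Dv(0)=\mathbf S$. For $r/3<\abs x<r$, the left-hand side of \eqref{concl} is at most $CH$ by \eqref{sup}, while $s/r>1/3$. Proposition \ref{prop} is proved.

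If $v=D^ku$, then $U(Q,\cdot)$ and $W_B(Q,\cdot)$ are $k$-th derivatives of smooth functions, being convolutions of $D^ku$ with smooth kernels. Hence $\mathbf S$ is a symmetric tensor, and the choice among the usual norms for it affects only $C$.

For $\dv(\mathbf ADu)=0$, choose $r_0\le\frac12$ so that $\omega=C\omega_{\mathbf A}$ satisfies $\int_0^{r_0}\omega(t)\,dt/t\le\varepsilon$. The proposition with $v=Du$ is then Theorem \ref{thm1} in the simple case. \qed

\section{Proof of Theorem \ref{thm1}: General case}\label{sec3}
It suffices to verify \eqref{key} for $v=Du$. Let $B\subset B_s$ have radius $t$, where $s<2r\le1$, and let $\zeta\in C_c^\infty(B)$. Then $\int D\zeta=0$ and $\norm{D\zeta}_{L^\infty}\le Ct\norm{D^2\zeta}_{L^\infty}$. Consequently, for every $h\in L^1(B)$ and every constant $q$,
\begin{equation}\label{cancel}
\Abs{\fint_Bh\,D_l\zeta}\le Ct\norm{D^2\zeta}_{L^\infty}\fint_B\abs{h-q}.
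\end{equation}

The first integral on the right of \eqref{freeze} is at most $C\abs B\,\omega_{\mathbf A}(t)m(s)\norm{D^2\zeta}_{L^\infty}$. By the equation, the second equals $-\int_Bg\,D_l\zeta$, where $g:=f-\vec b\cdot Du-cu$. With $q:=(f)_B-u(0)(c)_B$, we have
\[
g-q=\bigl(f-(f)_B\bigr)-u(0)\bigl(c-(c)_B\bigr)-\vec b\cdot Du-c\bigl(u-u(0)\bigr).
\]
In $B_s$, both $\abs{Du}$ and $\abs{u-u(0)}$ are at most $m(s)$. Therefore
\[
t\fint_B\abs{g-q}\le t\bigl\{\omega_f(t)+\abs{u(0)}\omega_c(t)\bigr\}+C\bigl\{\mu_{\vec b}(t)+\mu_c(t)\bigr\}m(s).
\]
By \eqref{cancel}, inequality \eqref{key} holds with
\[
\omega=C\omega_{\rm coef},\qquad\sigma=C\bigl(\omega_f+\abs{u(0)}\omega_c\bigr).
\]
Choose $r_0\le\frac12$ with $\int_0^{r_0}\omega(t)\,dt/t\le\varepsilon$. Since $\varrho[\cdot]$ is linear, Proposition \ref{prop} gives Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}
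Now we verify \eqref{key} for $v=D^2u$, with $B$, $t$, $s$, and $\zeta$ as in Section \ref{sec3}. The equation reads $\tr(\mathbf AD^2u)=g$, where $g:=f-\vec b\cdot Du-cu$ belongs to $W^{1,1}_{\rm loc}(\Omega)$. Since $\int D_{kl}u\,D_{ij}\zeta=\int D_{ij}u\,D_{kl}\zeta$, we have
\begin{equation}\label{freeze2}
\int_BD_{kl}u\,\tr(\bar{\mathbf A}_BD^2\zeta)
=\int_B\bigl((a^{ij})_B-a^{ij}\bigr)D_{ij}u\,D_{kl}\zeta-\int_BD_kg\,D_l\zeta.
\end{equation}
The first integral on the right is again at most $C\abs B\,\omega_{\mathbf A}(t)m(s)\norm{D^2\zeta}_{L^\infty}$.

For the second, let $\ell(x):=u(0)+Du(0)\cdot x$ and $w:=u-\ell$. Write $g=g_1-g_2$, where
\[
g_1:=f-\vec b\cdot Du(0)-c\ell,\qquad g_2:=\vec b\cdot Dw+cw.
\]
In $B_s$ we have $\abs w+\abs{Dw}+\abs{D^2w}\le Cm(s)$. The product rule therefore gives
\begin{equation}\label{g2}
t\fint_B\abs{Dg_2}\le C\bigl\{\mu_{\vec b}(t)+\mu_{D\vec b}(t)+\mu_c(t)+\mu_{Dc}(t)\bigr\}m(s).
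\end{equation}
Next, let $y$ be the center of $B$, and set
\[
q:=(Df)_B-D_iu(0)(Db^i)_B-(c)_BDu(0)-\ell(y)(Dc)_B.
\]
Then
\begin{multline*}
Dg_1-q=\bigl(Df-(Df)_B\bigr)-D_iu(0)\bigl(Db^i-(Db^i)_B\bigr)-\bigl(c-(c)_B\bigr)Du(0)\\
-\bigl(\ell-\ell(y)\bigr)Dc-\ell(y)\bigl(Dc-(Dc)_B\bigr).
\end{multline*}
Here $\abs{\ell-\ell(y)}\le t\abs{Du(0)}$ in $B$, and $\abs{\ell(y)}\le\abs{u(0)}+\abs{Du(0)}$. The Poincar\'e inequality gives $\fint_B\abs{c-(c)_B}\le C\mu_{Dc}(t)$. Thus
\begin{equation}\label{g1}
\fint_B\abs{Dg_1-q}\le C\bigl\{\omega_{Df}(t)+\omega_{\rm lot}(t)\bigr\}.
\end{equation}
Apply \eqref{cancel} with $h=D_kg$ to the last term of \eqref{freeze2}, and use \eqref{g2} and \eqref{g1}. We obtain \eqref{key} with
\[
\omega=C\omega_{\rm coef},\qquad\sigma=C(\omega_{Df}+\omega_{\rm lot}).
\]
With $r_0$ chosen as in Section \ref{sec3}, Proposition \ref{prop} gives Theorem \ref{thm2}. \qed

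\end{document}
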